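# The Sun's past Galactic motion under an evolving bar in the Cold Dark Matter, MOND and MOG scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Sun's angular momentum at all past times, without integrating orbits, in any theory of gravity in which stars move in a potential. This covers Cold Dark Matter (CDM) and the standard field formulations of MOdified Newtonian Dynamics (MOND) and MOdified Gravity (MOG). The Jacobi integral is lost when the Galactic bar slows down. We replace it with a monotone quantity, which shows that the corotation barrier holds backward in time for every law of slowdown. For rigid patterns of given amplitude, both the bound and the threshold at which it fails are optimal. For the standard lengthening bar, with a present pattern speed of at least 32 km s⁻¹ kpc⁻¹, the Sun's guiding radius always exceeded 7.7 kpc, whenever the bar formed and however it slowed. A birth at 4.5–6 kpc, as suggested by chemistry, then requires other forces, and we give a lower bound on their work.

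**Key words:** gravitation – Galaxy: solar neighborhood – dark matter – celestial mechanics, stellar dynamics

## 1 Introduction

The outer parts of spiral galaxies rotate faster than their visible matter allows in Newtonian gravity. The usual remedy is a halo of CDM. Two alternatives change the law of gravity instead: MOND (Milgrom 1983) does so at small accelerations, and MOG (Moffat 2006) at large distances.

Iorio (2009) asked what these scenarios imply for the birthplace of the Sun. He integrated one orbit backward for 4.5 Gyr in each of four static models, and found 12–27 kpc for a local rotation speed of 268 km s⁻¹. Such distances largely reflect a mismatch between the models and the initial data. For example, his NFW model has a circular speed of 181 km s⁻¹ at 8.5 kpc, where the Sun is launched at 283 km s⁻¹.

Martínez-Barbosa et al. (2015) added a steadily rotating bar and spiral arms, and found significant migration from the inner disc to be unlikely. Chemistry, however, points to a birth at 4.5–6 kpc (Prantzos et al. 2023; Lu et al. 2024). For a steady bar, the Jacobi integral forbids the Sun to have crossed corotation.

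The real bar is thought to slow down and lengthen, and it can then drag trapped stars outward (Halle et al. 2018; Chiba et al. 2021). The closest work to ours is that of Baba et al. (2024). They followed test particles while the pattern speed fell from 55 to 36 km s⁻¹ kpc⁻¹. The bar alone left the migrating particles near the present corotation radius, while with transient arms about 1% reached the solar orbit. Tsujimoto et al. (2026) have since linked the migration of the Sun and its twins to the formation of the bar.

Such experiments examine particular histories, and the true history is unknown. The Jacobi argument does not cover the others. Over the slowdown just quoted, the Sun's Jacobi energy changes by about $4\times10^4$ km² s⁻², some twenty times the height of the barrier.

In this paper we obtain a bound that holds for all slowdown histories at once, and we determine where it ceases to hold. We build on the use of the Jacobi energy in migration theory (Sellwood & Binney 2002; Daniel & Wyse 2015) and on the amended potential of celestial mechanics (Smale 1970). To our knowledge, the monotone quantity of Sect. 3.1 and the resulting bounds for an evolving bar are new. All values for the Sun are direct evaluations of the formulae given.

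## 2 The models used

### 2.1 Cold Dark Matter

Stars obey $\ddot{\mathbf x}=-\nabla\Phi$, where $\Phi$ is the Newtonian potential of the baryons and the halo. Dynamical friction against the halo slows the bar (Debattista & Sellwood 2000).

### 2.2 MOdified Newtonian Dynamics and MOdified Gravity

In the MOND theories of Bekenstein & Milgrom (1984) and Milgrom (2010), stars again obey $\ddot{\mathbf x}=-\nabla\Phi$, and only the field equation changes. Modified-inertia versions of MOND are not covered here. Weak-field MOG also has this equation of motion, with a Yukawa term in $\Phi$ (Moffat & Rahvar 2013).

Simulated bars keep a nearly constant mean pattern speed in both theories (Tiret & Combes 2007; Roshan 2018).

### 2.3 The common framework

We use inertial cylindrical coordinates $(R,\phi,z)$. Time runs over $-T\le t\le0$, with the Sun's birth at $-T$. The equation of motion is

$$\ddot{\mathbf x}=-\nabla\Phi(\mathbf x,t)+\mathbf g .\tag{1}$$

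Here $\Phi$ is any potential that is $C^1$ off the axis. The acceleration $\mathbf g$ collects whatever is left out of $\Phi$, such as transient arms, clouds or an external field. We set $\mathbf g=0$ unless stated otherwise.

The pattern speed $\Omega(t)>0$ is $C^1$ and **non-increasing**, but otherwise arbitrary. We write

$$\Omega_0=\Omega(0),\qquad P=1/\Omega,\qquad D=\partial_t+\Omega\,\partial_\phi .$$

Thus $D$ is the time derivative at a point corotating with the bar. We call the pattern *rigid* if $D\Phi=0$. This includes any arms that turn with the bar.

Let $E=\frac12|\dot{\mathbf x}|^2+\Phi$ and $L=R^2\dot\phi$. Equation (1) gives

$$\dot E-\Omega\dot L=D\Phi+\Pi,\qquad \Pi=\mathbf g\cdot(\dot{\mathbf x}-\Omega R\,\mathbf e_\phi),\tag{2}$$

where $\Pi$ is the power of $\mathbf g$ in the bar's frame. For a rigid pattern, the Jacobi energy $H=E-\Omega L$ therefore obeys the known relation $\dot H=-\dot\Omega L$ (see, e.g., Dillamore & Sanders 2025).

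For explicit results we write $\Phi=\Phi_0+\psi$. The background $\Phi_0(R,z)$ is smooth, static and non-decreasing in $|z|$, with $\Phi_0(R,0)=v^2\ln(R/R_0)$, where $R_0$ is the Sun's present radius. A circular orbit of angular momentum $\ell$ has radius $r=\ell/v$, called the guiding radius, and energy

$$E_c(\ell)=v^2\left[\tfrac12+\ln(r/R_0)\right].$$

Section 3.6 relaxes the flatness and the constancy of the rotation curve.

### 2.4 The standard slowing bar

Chiba et al. (2021) use a bar whose length scales with the corotation radius $\lambda=v/\Omega$:

$$\psi=-\epsilon(t)\,Z\,f(R/\lambda)\cos2(\phi-\phi_b),\qquad f(u)=u^2\left(\frac{1+b}{b+u}\right)^5 .\tag{3}$$

Here $\dot\phi_b=\Omega$ and $b=0.28$. The present amplitude is $\epsilon_0=Av^2/2$, with fiducial strength $A=0.02$.

We extend the model in two ways. The function $\epsilon(t)\ge0$ is any non-decreasing $C^1$ function ending at $\epsilon_0$, so the bar may form during the Sun's life. The factor $Z(R,z)\in[0,1]$ is any smooth vertical profile that equals 1 in the plane and at the Sun.

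We need two estimates on $u\ge1$. Put $f_1=-uf'$, $f_2=f+f_1$ and $\xi=u/(u+b)\in[0.78125,1)$. Then

$$f_1=(5\xi-2)f,\qquad f_2=(5\xi-1)f,\qquad -uf_2'=(30\xi^2-20\xi+2)f .$$

The derivatives of $\ln(uf_1)$ and $\ln(-uf_2')$ with respect to $\ln u$ are

$$3-5\xi+\frac{5\xi(1-\xi)}{5\xi-2}\le-0.9+0.45,$$

$$2-5\xi+\frac{\xi(1-\xi)(60\xi-20)}{30\xi^2-20\xi+2}\le-1.9+1.47 .$$

Both are negative, so $uf_1$ and $-uf_2'$ are largest at $u=1$. Hence

$$0<f_1\le1.91/u,\qquad 0<-uf_2'\le4.69\qquad(u\ge1).\tag{4}$$

## 3 Solar motions backward in time

### 3.1 A monotone substitute for the Jacobi integral

Fix a trial angular momentum $\ell>0$. Define the amended potential and an exterior region by

$$V=\Phi+\frac{\ell^2}{2R^2},\qquad \mathcal A_t=\{\mathbf x:\ R^2\ge\ell P(t)\}.$$

We call a $C^1$ function $F(t)$ a *floor* if

$$F(-T)\le PV\ \text{ on }\mathcal A_{-T},\qquad \dot F\le D(PV)\ \text{ on }\mathcal A_t\ \text{ for all } t.\tag{5}$$

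Along the orbit we define

$$Q=\frac{E}{\Omega}-F-(L-\ell).\tag{6}$$

**Theorem 1.** *Let $F$ be a floor. Suppose that today $L>\ell$, $R^2>\ell P$ and $Q<0$.*

*(i) If $\mathbf g=0$, then $Q$ is non-decreasing on $[-T,0]$, and throughout this interval*

$$L(t)>\ell,\qquad R(t)^2>\ell/\Omega(t).$$

*(ii) If $\mathbf g\neq0$ and $L\le\ell$ at some past time, then there is a $t_1\in[-T,0)$ such that*

$$\int_{t_1}^0\frac{\Pi}{\Omega}\,dt\le Q(0)<0 .$$

*Proof.* Since $P$ is non-decreasing, a corotating point that lies in $\mathcal A_t$ at time $t$ lay in $\mathcal A_s$ at every earlier time $s$. Integrating (5) along this point gives $F\le PV$ on $\mathcal A_t$.

Next,

$$E-V=\tfrac12(\dot R^2+\dot z^2)+\frac{L^2-\ell^2}{2R^2}.$$

Wherever $F\le PV$, it follows that

$$Q\ge(L-\ell)\left[\frac{P(L+\ell)}{2R^2}-1\right].\tag{7}$$

Consider states with $L\ge\ell$ and $R^2\ge\ell P$. By (7), $Q\ge0$ whenever either of these is an equality.

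Differentiating (6), and using (2) together with $D(PV)=\dot PV+P\,D\Phi$, we obtain

$$\dot Q=\dot P\,(E-V)+\big[D(PV)-\dot F\big]+P\,\Pi .\tag{8}$$

For the same states $E\ge V$, and the bracket is non-negative by (5). Hence $\dot Q\ge P\Pi$.

Suppose that one of the three strict inequalities $L>\ell$, $R^2>\ell P$, $Q<0$ fails at some time, and let $t_1<0$ be the latest such time. By continuity, $L\ge\ell$ and $R^2\ge\ell P$ at $t_1$. Whichever inequality fails, we then have $Q(t_1)\ge0$. Therefore

$$\int_{t_1}^0P\Pi\,dt\le Q(0)-Q(t_1)\le Q(0)<0 .$$

This proves (ii). If $\Pi=0$ it is a contradiction, so the three inequalities hold throughout, and (8) gives $\dot Q\ge0$. ∎

The proof uses no averaging, no epicyclic approximation and no smallness of the bar or of $\dot\Omega$. Chaotic motion and resonance crossings are therefore covered.

### 3.2 Patterns of arbitrary shape

**Corollary.** *Let $\mathcal E(t)$ be a $C^1$ function with $\mathcal E(-T)\le V$ on $\mathcal A_{-T}$ and $\dot{\mathcal E}\le D\Phi$ on $\mathcal A_t$. Suppose that $L_\odot>\ell$, $R_0^2>\ell/\Omega_0$, and that the Sun's present Jacobi energy satisfies*

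$$H_\odot<\mathcal E(0)-\Omega_0\ell .\tag{9}$$

*Then $L(t)>\ell$ at all past times.*

*Proof.* Integration along corotating points gives $\mathcal E\le V$ on $\mathcal A_t$. Then $F=P\mathcal E$ satisfies (5), and (9) is the condition $Q(0)<0$. ∎

For a rigid pattern we may take the constant $\mathcal E=\inf V$. Condition (9) then involves only the present Galaxy, and it is the same condition that one obtains for a steady bar. The whole history of the slowdown drops out.

For a changing pattern we may take $\mathcal E=E_c(\ell)-d(t)$, where

$$\psi\ge-d(-T)\ \text{ on }\mathcal A_{-T},\qquad D\psi\ge-\dot d\ \text{ on }\mathcal A_t .$$

So $d(0)$ is the initial depth of the pattern plus its accumulated deepening. This single number is all that we need to know about $\psi$ in the past, whichever field equation produced it. Wobbles of the bar about a non-increasing mean $\Omega$ also enter through $D\psi$.

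### 3.3 The bound and its threshold are optimal

Put $h(\ell)=E_c(\ell)-\Omega_0\ell$. This function is concave, with maximum $h_{\rm cr}$ at $\ell_{\rm cr}=v^2/\Omega_0$.

Fix the Sun's present state, with $L_\odot>\ell_{\rm cr}$, $R_0>v/\Omega_0$ and $\dot R\ne0$. Fix also $d>0$ and a value $\psi_\odot\in(-d,d)$. We call a history *admissible* if $\psi$ is smooth and rigid, $|\psi|\le d$, $\psi=\psi_\odot$ at the Sun today, and $\Omega$ is non-increasing with $\Omega(0)=\Omega_0$. All admissible histories have the same $H_\odot$.

**Theorem 2.**

*(a) Suppose $H_\odot<h_{\rm cr}-d$, and let $\ell_*>\ell_{\rm cr}$ solve $h(\ell_*)=H_\odot+d$. Every admissible history has $L\ge\ell_*$ at all times. For each $\ell$ slightly above $\ell_*$ and all sufficiently large $T$, there is one in which the Sun is born at radius $\ell/v$ with the circular velocity.*

*(b) Suppose $|H_\odot-h_{\rm cr}|<d$. Take any $R_b\in(0,v/\Omega_0)$. For all sufficiently large $T$ there is an admissible history in which the Sun is born at $R_b$ with the circular velocity, apart from a radial component that may be prescribed as small as we wish.*

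*Proof.* In case (a), $H_\odot\ge h(L_\odot)+\psi_\odot>h(L_\odot)-d$, so $L_\odot>\ell_*$. Apply the Corollary with $\mathcal E=E_c(\ell)-d$ to each $\ell\in[\ell_{\rm cr},\ell_*)$. The condition $R_0^2>\ell/\Omega_0$ follows from (7), because here $F\le PV$ everywhere. This gives $L\ge\ell_*$.

For the constructions we choose the path first and then the potential, as in the classical inverse problem of dynamics.

*Realising a path.* Let $\mathbf Y(t)$ be a smooth path in the bar's frame, without self-intersections and with $\dot{\mathbf Y}\ne0$, ending at the Sun's present state. Let $\mathbf G(t)$ be the acceleration needed, in addition to $-\nabla\Phi_0$, to follow it. Define $\psi$ on the path by $d\psi/dt=-\mathbf G\cdot\dot{\mathbf Y}$, with final value $\psi_\odot$.

Prolong the path slightly at both ends, and extend $\psi$ to a thin tube around it by

$$\psi(\mathbf Y+\mathbf n)=\psi(\mathbf Y)-\mathbf G\cdot\mathbf n,\qquad \mathbf n\perp\dot{\mathbf Y}.$$

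Then $-\nabla\psi=\mathbf G$ on the path, so the path is an orbit. If $|\psi|<d$ on the path, a smooth cut-off in a thin enough tube makes the history admissible. On the path,

$$\psi=H-\tfrac12|\dot{\mathbf Y}|^2-U,\qquad U=\Phi_0-\tfrac12\Omega^2R^2,\qquad \dot H=-\dot\Omega L .\tag{10}$$

*Constant pattern speed.* While $\Omega=\Omega_0$ we have $H=H_\odot$. At each point of the open set $\mathcal O=\{U<H_\odot+d\}$, the positive speeds that give $|\psi|<d$ form a non-empty open interval.

In three dimensions, two points of one component of $\mathcal O$ can be joined by an embedded curve with prescribed end tangents. The speed can be chosen smoothly within these intervals, with any allowed end values. Inserting coils makes the travel time equal to any sufficiently large value.

The Sun lies in $\mathcal O$, and so does its projection on the plane. In the plane, $U$ has its maximum $h_{\rm cr}$ at $R=v/\Omega_0$ and decreases outside it.

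*Case (a).* The circular state at $r=\ell/v$ has $\psi=H_\odot-h(\ell)$, which lies in $(-d,d)$ for $\ell$ slightly above $\ell_*$. Its radius is outside corotation, so it is in the Sun's component of $\mathcal O$. We join it to the Sun at constant $\Omega_0$.

*Case (b).* Now $\mathcal O$ contains the whole plane outside the origin. In a first stage, let $\mathbf Y$ move uniformly outward along a ray that misses the Sun, from $R_b$ to $v/\Omega_0$, and set $\Omega=v/R$.

Along this stage $L=\Omega R^2$ and $\partial_RU=0$. Equation (10) then gives $d(H-U)/dt=0$, so

$$\psi=H_\odot-h_{\rm cr}-\tfrac12\dot R^2 .$$

This lies in $(-d,d)$ for small $\dot R$. In a second stage, join the end point to the Sun at constant $\Omega_0$, avoiding the first segment. Finally, round off the corner in $\Omega(t)$ over a short interval, which changes $\psi$ arbitrarily little. ∎

At $H_\odot=h_{\rm cr}-d$, the smallest possible birth radius thus jumps from the present corotation radius to zero. The potentials constructed here are artificial. They show that no better statement follows from the amplitude alone, not that a realistic bar produces these orbits.

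### 3.4 A bar that forms, slows and lengthens

For model (3), the freedom in the floor gives a sharper result than the Corollary. Let $\theta$ be the Sun's present angle from the bar's major axis, and put

$$x=\frac{\Omega_0R_0}{v},\qquad \nu=\frac{L_\odot}{vR_0},\qquad a=\frac A2 .$$

Let $ev^2$ be the Sun's present radial and vertical kinetic energy plus $\Phi_0(R_0,z_\odot)$. Define

$$\begin{aligned}G(w)={}&x\nu-\ln x-(w-\ln w)+\tfrac12(1-\nu^2)-e\\&+a\,[f(x)\cos2\theta-f(w)]-5.5\,a^2-0.21\,a\,w .\end{aligned}\tag{11}$$

**Theorem 3.** *Suppose that $1\le w<\min(x^2,x\nu)$ and $G(w)>0$. Then, for every non-increasing $\Omega(t)$, every non-decreasing $\epsilon(t)$ and every $T$, the Sun's guiding radius always exceeded $r=wv/\Omega_0$.*

*Proof.* Take $\ell=vr$, $k(t)=r/\lambda(t)\ge w\ge1$ and $\sigma=5.5\,\epsilon_0^2/v^2$. Write $E_c=E_c(\ell)$. We claim that

$$vF=\lambda\,[E_c-\sigma-\epsilon f(k)]-0.21\,r\,[\epsilon(t)-\epsilon(-T)]\tag{12}$$

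defines a floor. Note that $vP=\lambda$.

On $\mathcal A_t$ we have $u=R/\lambda\ge\sqrt k\ge1$. Put $y=\ln(r/R)$, $y_+=\max(y,0)$ and $V_0=\Phi_0+\ell^2/2R^2$. Then

$$V_0\ge E_c+v^2\left[\tfrac12(e^{2y}-1)-y\right]\ge E_c+v^2y_+^2 .\tag{13}$$

Let $j$ stand for $f$ or $f_2$. Since $u=ke^{-y}$, the estimates (4) give $j(u)\le j(k)+4.69\,y_+$. Completing the square in $y_+$, and using $4.69^2/4<5.5$, we find

$$V_0-\epsilon j(u)\ge E_c-\sigma-\epsilon j(k).\tag{14}$$

With $j=f$, this is the first condition in (5).

For the second condition, use $\partial_\lambda[\lambda f(R/\lambda)]=f_2(u)$, together with $\dot\lambda\ge0$ and $\dot\epsilon\ge0$. Inequality (14) with $j=f_2$ gives

$$\begin{aligned}D(\lambda V)&\ge\dot\lambda\,[V_0-\epsilon f_2(u)]-\lambda\dot\epsilon f(u)\\&\ge\dot\lambda\,[E_c-\sigma-\epsilon f_2(k)]-\lambda\dot\epsilon f(\sqrt k).\end{aligned}$$

On the other hand,

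$$v\dot F=\dot\lambda\,[E_c-\sigma-\epsilon f_2(k)]-\lambda\dot\epsilon f(k)-0.21\,r\dot\epsilon .$$

It remains to compare the terms in $\dot\epsilon$. By (4),

$$\lambda\,[f(\sqrt k)-f(k)]\le1.91\,r\,(k^{-3/2}-k^{-2})\le1.91\cdot\frac{27}{256}\,r<0.21\,r .$$

So $F$ is a floor.

Substituting (12) in (6), with $\epsilon(0)-\epsilon(-T)\le\epsilon_0$, gives

$$\Omega_0Q(0)\le-v^2G(w)<0 .\tag{15}$$

The conditions $w<x^2$ and $w<x\nu$ are $R_0^2>\ell/\Omega_0$ and $L_\odot>\ell$. Theorem 1 now applies. ∎

Arbitrary slowing and lengthening cost only the second-order term $5.5a^2$. The last term of (11) accounts for the growth in amplitude, and it may be dropped if $\epsilon$ was constant.

### 3.5 Values for the Sun

Following Chiba et al. (2021), we take $R_0=8.2$ kpc, $\theta=30^\circ$ and an azimuthal speed of 247.24 km s⁻¹. The radial and vertical velocities are $-11.1$ and $7.25$ km s⁻¹ (Schönrich et al. 2010). Allowing 2 km² s⁻² for the Sun's height above the plane, $ev^2=90$ km² s⁻². Table 1 lists values of $r$ for which $G>0$.

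**Table 1.** Lower bounds $r$ and $\ell$ on the Sun's past guiding radius and angular momentum. The last column is rounded down.

| $v$ (km s⁻¹) | $A$ | $\Omega_0$ (km s⁻¹ kpc⁻¹) | $r$ (kpc) | $\ell$ (kpc km s⁻¹) | $x$ | $w$ | $10^4G$ |
|---|---|---|---|---|---|---|---|
| 235 | 0.02 | 32 | 7.7 | 1809.5 | 1.11660 | 1.04851 | 4 |
| 235 | 0.02 | 33 | 8.0 | 1880.0 | 1.15149 | 1.12340 | 12 |
| 235 | 0.02 | 36 | 8.3 | 1950.5 | 1.25617 | 1.27149 | 9 |
| 235 | 0.02 | 40 | 8.4 | 1974.0 | 1.39574 | 1.42979 | 18 |
| 235 | 0.03 | 33 | 7.7 | 1809.5 | 1.15149 | 1.08128 | 3 |
| 240 | 0.02 | 33 | 7.6 | 1824.0 | 1.12750 | 1.04500 | 3 |

Each row also holds for all larger $\Omega_0$. Indeed, at fixed $\rho=r/R_0$ we have $w=\rho x$, and (4) gives

$$dG/dx\ge\nu-\rho-0.96\,a-0.21\,a\rho,$$

which is positive in every row.

The bound on $L$ also bounds the true birth radius. If the Sun was born with an azimuthal speed below 250 km s⁻¹, the first row places its birth beyond 7.2 kpc.

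**The threshold.** Let $G_s$ be $G(1)$ without its last two terms. For a steady bar, the potential at the corotation saddle exceeds $H_\odot$ by $v^2(G_s+\delta)$. Here $0\le\delta\le(1.91a)^2/4$, by (4) and the inequality $\ln u-u^2/2\le-\frac12-\ln^2u$ for $u\ge1$.

For $v=235$ km s⁻¹ and $A=0.02$, we have $\delta<10^{-4}$, and $G_s=-4\times10^{-4}$ at $\Omega_0=31.2$ km s⁻¹ kpc⁻¹. At that pattern speed even the classical barrier is open. Covering all slowdown and formation histories therefore raises the critical pattern speed by less than 0.8 km s⁻¹ kpc⁻¹.

Gaia DR4 estimates lie on both sides of this threshold. Khoperskov et al. (2026) obtain $35.4^{+1.8}_{-2.4}$ or $48.2^{+2.3}_{-1.5}$ km s⁻¹ kpc⁻¹, both above it. Dillamore et al. (2026) obtain $30.4^{+1.2}_{-1.1}$ km s⁻¹ kpc⁻¹, just below it.

**A bound independent of the bar's profile.** The profile (3) falls off as a Newtonian quadrupole, which need not be accurate in MOND. The Corollary avoids this assumption. Take $v=235$ km s⁻¹, $\Omega_0\ge36$ km s⁻¹ kpc⁻¹, $r=7.7$ kpc and $\psi_\odot\le0$. Then $h(\ell)-H_\odot>1300$ km² s⁻².

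So the guiding radius always exceeded 7.7 kpc for a pattern of any shape with $d(0)\le1300$ km² s⁻². For comparison, the fiducial bar has a depth of 552 km² s⁻² at corotation.

### 3.6 Further cases

**Other rotation curves.** Theorem 3 used the background only through the final inequality in (13). With $\Phi_0(R_0,0)=0$, that inequality holds for any rotation curve $v_c(R)$ such that

$$v_c\le v\ \ (R\le R_0),\qquad Rv_c\ge\ell\ \ (R\ge R_0).$$

Inside $R_0$, the first condition gives $\Phi_0\ge v^2\ln(R/R_0)$. Outside, the second makes $V_0$ non-decreasing in the plane, while $y_+=0$ because $r\le R_0$.

The last row of Table 1 thus applies to every CDM, MOND or MOG rotation curve with $v_c\le240$ km s⁻¹ inside the solar circle, $v_c(R_0)\ge223$ km s⁻¹, and $Rv_c$ increasing outside it.

**Growth of the Galaxy.** Suppose that $\Phi=s^{-2}\Psi(\mathbf x/s,t)$, where $s(t)$ decreases linearly to $s(0)=1$. For model (3), this describes a circular speed that grows as $v/s$.

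The classical Mestschersky substitution $\mathbf y=\mathbf x/s$, $d\tau=dt/s^2$ (cf. Peñarrubia 2013) gives $d^2\mathbf y/d\tau^2=-\nabla_{\mathbf y}\Psi$. It preserves $L$, and the new pattern speed $s^2\Omega$ is again non-increasing. The Sun's present inward speed is reduced by $|\dot s|R_0$, which is 0.2 km s⁻¹ for 10% growth over its lifetime. The bounds of Table 1 therefore remain valid.

**Constant pattern speed.** In this case, which is the one suggested for MOND and MOG, the usual Jacobi argument adds an upper bound. Theorem 1 keeps the Sun at $u\ge1$, so $|\dot H|\le\dot\epsilon$. Let $e_b$ be the Sun's energy at birth in excess of the circular value, measured in $\Phi_0$. Its angular momentum $L_b$ at birth then satisfies

$$h(L_b)\ge H_\odot-\epsilon_0-e_b .$$

Take $e_b\le100$ km² s⁻², $v=235$ km s⁻¹ and $A=0.02$. The guiding radius at birth lies in 7.7–9.2 kpc for $\Omega_0=32$ km s⁻¹ kpc⁻¹, and in 8.3–9.0 kpc for $\Omega_0=36$ km s⁻¹ kpc⁻¹.

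**Transient arms and other forces.** Suppose that the Sun's guiding radius was once at most $r$, although the hypotheses of Theorem 3 hold. Theorem 1(ii), inequality (15) and $\Omega\ge\Omega_0$ give

$$\int_{-T}^0\max(-\Pi,0)\,dt\ \ge\ v^2G(w).\tag{16}$$

Take $\Omega_0=36$ km s⁻¹ kpc⁻¹ and $w=1$, so that $r=6.5$ kpc. For the fiducial bar, other forces must then have done at least $1.6\times10^3$ km² s⁻² of negative work in the bar's frame. This minimum applies whatever the history of the bar.

## 4 Summary and Conclusions

We have replaced the backward integration of particular Galactic models by a bound on the Sun's entire past orbit, common to CDM, MOND and MOG. A star that lies outside the corotation barrier of a rigid bar today cannot have come from smaller angular momenta than the present barrier allows, however the bar slowed (Theorem 1). For patterns of given amplitude, neither the bound nor its threshold can be improved (Theorem 2).

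For the standard bar the result survives formation and lengthening (Theorem 3). With fiducial parameters, the Sun's guiding radius always exceeded 7.7 kpc if $\Omega_0\ge32$ km s⁻¹ kpc⁻¹, and 8.3 kpc if $\Omega_0\ge36$ km s⁻¹ kpc⁻¹. This turns the numerical finding of Baba et al. (2024), that a slowing bar alone does not deliver the Sun, into a theorem for all such histories. It also shows that the formation of this bar cannot do so by itself.

Three limits remain. We do not exclude migration by transient arms, but only bound the work they must do. We have no upper bound on the birth radius when the bar slows. Below about 31 km s⁻¹ kpc⁻¹ the barrier is open, and we do not decide whether a realistic bar then carried the Sun. Whether the present pattern speed exceeds 31–32 km s⁻¹ kpc⁻¹ is therefore a key measurement for the Sun's history.
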